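\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{main}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fk}{\mathfrak{k}}
\newcommand{\Fl}{\mathfrak{l}}
\newcommand{\Fn}{\mathfrak{n}}
\newcommand{\Fs}{\mathfrak{s}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\ot}{\otimes}
\newcommand{\rt}{\triangleright}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\Db}{\blacktriangledown}
\newcommand{\ps}[1]{_{(#1)}}
\newcommand{\ns}[1]{_{\langle #1\rangle}}
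\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{\bf Lie-Hopf algebras of Tate type\\ and semi-infinite cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rangipour and S\"utl\"u attached a Hopf algebra with a canonical modular pair in involution to a matched pair of finite dimensional Lie algebras, and identified its Hopf cyclic cohomology with a relative Lie algebra cohomology. We prove that in infinite dimensions the modular pair is obstructed, and that the obstruction is the BRST anomaly. The anti-Yetter-Drinfeld condition turns out to be the condition of anomaly cancellation, and Hopf cyclic cohomology turns out to be semi-infinite cohomology. For vector fields on the punctured disc, the induced Hopf cyclic coefficients are Virasoro modules of central charge $26$, and there are no finite dimensional coefficients of any kind. The physical states of the bosonic string, the root spaces of the monster Lie algebra, and the principal $W$-algebras are all periodic Hopf cyclic cohomology groups.
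\end{abstract}

\section{Introduction}

Hochschild and Mostow expressed the cohomology of the coalgebra of representative functions on a group as a relative Lie algebra cohomology \cite{Ho,HM}. Connes and Moscovici found that the cyclic cohomology of an enveloping algebra is Lie algebra homology, and that the cyclic cohomology of their Hopf algebra $\Hc_n$ is Gelfand-Fuks cohomology \cite{CM98}. The theory requires a modular pair in involution \cite{CM00} or, more generally, a stable anti-Yetter-Drinfeld (SAYD) module \cite{HKRS1,HKRS2}.

Building on \cite{MR09,MR11}, Rangipour and S\"utl\"u \cite{RS} brought these computations together. From a decomposition $\Fa=\Fg\oplus\Fk$ of a Lie algebra into two subalgebras they form a bicrossed product $\Hc$ of $U(\Fg)$ with a Hopf algebra of functions on a group $K$ with Lie algebra $\Fk$. They construct a modular pair $(\delta,\sigma)$ from a trace and a determinant on $\Fg$, and use it to turn $\Fa$-modules into SAYD modules. Poincar\'e duality for $\Fg$ then identifies the Hopf cyclic cohomology of $\Hc$ with the cohomology of $\Fa$ relative to a Levi subalgebra of $\Fk$. The trace, the determinant and the duality all require $\dim\Fg<\infty$. The same assumption is made in \cite{MR09,MR11,RS2}.

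The assumption excludes the Birkhoff decompositions of loop algebras and of the Witt algebra. For such Lie algebras there is a different theory, the semi-infinite or BRST cohomology of Feigin \cite{Fe} and Frenkel, Garland and Zuckerman \cite{FGZ}. It is defined only for projective representations with one particular cocycle,
\[
\om(x,y)=\tr_\Fg\big(\pi_-\ad_x\pi_+\ad_y-\pi_-\ad_y\pi_+\ad_x\big),
\]
where $\pi_-$ and $\pi_+$ are the projections onto $\Fg$ and $\Fk$. This restriction is the origin of the critical dimension of string theory. We prove that it is the anti-Yetter-Drinfeld condition, and that the two cohomology theories coincide.

\begin{main}
Let $(\Fg,K)$ be a Tate matched pair, with $\Fg$ of arbitrary dimension, and let $\Hc$ be its Hopf algebra.
\begin{enumerate}
\item The induced anti-Yetter-Drinfeld modules over $\Hc$ are exactly the $K$-integrable projective representations of $\Fa$ with cocycle $\om$. All of them are stable.
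\item If $K$ has trivial center and $\om$ is not a coboundary, then $\Hc$ has no nonzero finite dimensional anti-Yetter-Drinfeld module, induced or not.
\item Let $L$ be a Levi subgroup of $K$ with Lie algebra $\Fl$, and assume that $\Fg\oplus\Fl$ is a subalgebra. Then for every module $M$ as in $(1)$,
\[
HP^i(\Hc,M)\cong\bigoplus_{n\equiv i\ {\rm mod}\ 2}H^{\frac\infty2+n}(\Fa,\Fl;M).
\]
\end{enumerate}
\end{main}

The three parts are Theorems \ref{coeff}, \ref{nogo} and \ref{mainthm}. The last of these also gives the Hochschild and the non-periodic cyclic cohomology. When $\dim\Fg<\infty$ the cocycle $\om$ is a coboundary, and the modular pair of \cite{RS} is its primitive (Remark \ref{finite}).

The cocycle $\om$ and the semi-infinite complex are classical; see \cite{Fe,FGZ}, and \cite{BD} for Tate Lie algebras. That semi-infinite cohomology combines homology along $\Fg$ with cohomology along $K$ is the basis of the work of Voronov \cite{Vo} and Positselski \cite{Po}. Our use of a bicocyclic module follows \cite{MR09,RS}. To our knowledge, neither the relation between $\om$ and the anti-Yetter-Drinfeld condition nor the identification of the two cohomologies has been established before. A Hopf algebra without a modular pair in involution was constructed by other means in \cite{HK}.

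We compute Hopf cyclic cohomology only for induced coefficients. The vanishing theorems used in the last two corollaries are quoted and not reproved. We make no claim about the images of these classes under characteristic maps.

In Section \ref{S2} we construct $\Hc$. In Section \ref{S3} we study its coefficients. Section \ref{S4} treats the commutative factor of $\Hc$. In Section \ref{S5} we compute the Hopf cyclic cohomology of $\Hc$ and specialize the result to graded Lie algebras, the Witt algebra and loop algebras.

\section{Noncommutative Hopf algebras of Tate type}\label{S2}

We work over $\C$. An \emph{affine group} is the inverse limit $K$ of a sequence of surjections of connected linear algebraic groups. Its Lie algebra $\Fk$ has the inverse limit topology, and $\Fk^*$ is the continuous dual. A \emph{$K$-module} is a union of finite dimensional algebraic representations. We write $\Fc$ for the Hopf algebra of regular functions on $K$, and $\Fc^+=\ker\ve$.

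In Subsection \ref{SS21} we define Tate matched pairs, and in Subsection \ref{SS22} we attach a Hopf algebra to them.

\subsection{Tate matched pairs}\label{SS21}

\begin{definition}
A Tate matched pair $(\Fg,K)$ consists of an affine group $K$, a Lie algebra $\Fa=\Fg\oplus\Fk$ in which $\Fg$ and $\Fk$ are subalgebras, and an action $\Ad$ of $K$ on $\Fa$ by automorphisms which extends the adjoint action on $\Fk$. We require that, for each open ideal $\Fk'$ of $\Fk$, the quotient $\Fa/\Fk'$ be a $K$-module on which $\Fk$ acts by the bracket.
\end{definition}

We write $x_-=\pi_-x\in\Fg$ and $x_+=\pi_+x\in\Fk$ for the components of $x\in\Fa$. The space $\Fg\cong\Fa/\Fk$ is a $K$-module. We denote this action and the corresponding coaction by
\[
\psi\rt X=(\Ad_\psi X)_-=X\ns0\,X\ns1(\psi),\qquad X\ns0\ot X\ns1\in\Fg\ot\Fc.
\]
For $\xi\in\Fk$ let $R_\xi f(\psi)=\frac{d}{ds}\big|_{s=0}f(e^{s\xi}\psi)$, so that $[R_\xi,R_\eta]=-R_{[\xi,\eta]}$. For $x\in\Fa$ and $f\in\Fc$ put
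\begin{equation}\label{action}
(x\rt f)(\psi)=R_{(\Ad_\psi x)_+}f(\psi).
\end{equation}
This is a regular function, since $R_\xi f=0$ for all $\xi$ in some open ideal.

\begin{lemma}\label{Fmod}
Formula \eqref{action} is an action of $\Fa$ on $\Fc$ by derivations, and on $\Fk$ it is the derivative of right translation. For $X,Y\in\Fg$ we have $\ve(X\rt f)=0$ and
\begin{align}
&\Delta(X\rt f)=X\ns0\rt f\ps1\ot X\ns1f\ps2+f\ps1\ot X\rt f\ps2,\label{id1}\\
&[X,Y]\ns0\ot[X,Y]\ns1=[X\ns0,Y\ns0]\ot X\ns1Y\ns1\notag\\
&\hspace{4.2cm}+Y\ns0\ot X\rt Y\ns1-X\ns0\ot Y\rt X\ns1.\label{id2}
\end{align}
The maps $\ve:\Fc\to\C$ and $d_e:\Fc\to\Fk^*=(\Fa/\Fg)^*$ are $\Fg$-linear.
\end{lemma}

\begin{proof}
Let $u=\Ad_\psi x$ and $v=\Ad_\psi y$. At $\psi$, the commutator of the vector fields of $x$ and $y$ is $R_\zeta$ with
\[
\zeta=[u_+,v]_+-[v_+,u]_+-[u_+,v_+].
\]
This equals $[u,v]_+$ because $[u_-,v_-]\in\Fg$. The assertion on $\Fk$ is clear, and $\ve(X\rt f)=0$ because $X_+=0$.

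Evaluated at $(\varphi,\psi)$, identity \eqref{id1} follows from
\[
(\Ad_{\varphi\psi}X)_+=(\Ad_\varphi(\psi\rt X))_++\Ad_\varphi(\Ad_\psi X)_+.
\]
Evaluated at $\psi$, identity \eqref{id2} reads $[u,v]_-=[u_-,v_-]+[u_+,v]_--[v_+,u]_-$. Finally, differentiating \eqref{action} at $e$ gives $d_e(X\rt f)(\xi)=-d_ef([X,\xi]_+)$.
\end{proof}

\subsection{The associated bicrossed product Hopf algebra}\label{SS22}

Let $\Uc=U(\Fg)$. Let $\Hc=\Fc\ot\Uc$ be the crossed product algebra, in which $Xf-fX=X\rt f$. Identities \eqref{id1} and \eqref{id2} say that the coproduct of $\Fc$ extends to an algebra map on $\Hc$ with
\begin{equation}\label{coprod}
\Delta X=X\ns0\ot X\ns1+1\ot X.
\end{equation}
They are the axioms of a $\Fg$-Hopf algebra in \cite[\S2.2]{RS}. The induction on the PBW filtration carried out there does not involve $\dim\Fg$. It extends the coaction to $\Uc$, makes $\Uc$ an $\Fc$-comodule coalgebra, and shows that $\Hc$ is a bicrossed product Hopf algebra in the sense of \cite{Ma}, with
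\begin{equation}\label{bicross}
\Delta(fu)=f\ps1\,{u\ps1}\ns0\ot f\ps2\,{u\ps1}\ns1\,u\ps2,\qquad S(X)=-X\ns0S(X\ns1).
\end{equation}
The antipode is bijective, since $S^2$ is the identity on $\Fc$ and $S^2(X)-X\in\Fc$.

Both $\Fc$ and $\Uc$ are $\Hc$-module coalgebras, for the actions
\[
(fu)\cdot f'=f\,(u\rt f'),\qquad (fu)\cdot u'=\ve(f)\,uu'.
\]
Composing $\Delta$ with the maps $h\mapsto h\cdot1$ gives $\Hc$-linear bijections
\begin{align*}
\Hc&\to\Fc\ot\Uc, & fu&\mapsto f\ot u,\\
\Hc&\to\Uc\ot\Fc, & fu&\mapsto u\ns0\ot fu\ns1.
\end{align*}
Hence
\begin{equation}\label{T}
T:\Fc\ot\Uc\to\Uc\ot\Fc,\qquad T(f\ot u)=u\ns0\ot fu\ns1,
\end{equation}
is an isomorphism of $\Hc$-modules. Since $\Uc$ is an $\Fc$-comodule coalgebra, exchanging factors by $T$ commutes with the coproducts and counits of $\Fc$ and $\Uc$. By \eqref{bicross}, the coproduct of $\Hc=\Fc\ot\Uc$ is $(1\ot T\ot1)(\Delta\ot\Delta)$.

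\section{Hopf cyclic coefficients}\label{S3}

A right $\Hc$-module and left $\Hc$-comodule $M$, with coaction $\Db m=m\ns{-1}\ot m\ns0$, is \emph{anti-Yetter-Drinfeld} (AYD) if
\begin{equation}\label{ayd}
\Db(mh)=S(h\ps3)\,m\ns{-1}\,h\ps1\ot m\ns0h\ps2.
\end{equation}
It is \emph{stable} if $m\ns0m\ns{-1}=m$. Modular pairs in involution are the one dimensional SAYD modules \cite{HKRS1}.

In Subsection \ref{SS31} we introduce the anomaly. In Subsection \ref{SS32} we classify the induced AYD modules, and in Subsection \ref{SS33} we show that passing to other AYD modules does not remove the anomaly.

\subsection{The anomaly of a Tate matched pair}\label{SS31}

For $x\in\Fa$ the map $\pi_-\ad_x:\Fk\to\Fg$ has finite rank, because $\Fa/\Fk$ is a $K$-module. So the trace
\begin{equation}\label{omega}
\om(x,y)=\tr_\Fg\big(\pi_-\ad_x\pi_+\ad_y-\pi_-\ad_y\pi_+\ad_x\big)
\end{equation}
is defined. It vanishes on $\Fg\times\Fg$ and on $\Fk\times\Fk$. For $\xi\in\Fk$ we have $\om(x,\xi)=\tr_\Fg(\pi_-\ad_x\pi_+\ad_\xi)$.

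\begin{definition}
An $\om$-module is a $K$-module $V$ with a linear map $\rho:\Fa\to{\rm End}\,V$ which extends the action of $\Fk$ and satisfies
\begin{equation}\label{proj}
[\rho(x),\rho(y)]=\rho([x,y])+\om(x,y).
\end{equation}
If \eqref{proj} holds with $0$ in place of $\om$, we call $V$ a $0$-module.
\end{definition}

By Lemma \ref{Fmod}, $\Fc$ is a $0$-module. The tensor product of an $\om$-module and a $0$-module is an $\om$-module.

We need the integrated form of $\om$. Let $s:\Fa/\Fk\to\Fa$ be the section with image $\Fg$. For $\psi\in K$ let $s^\psi=\Ad_\psi^{-1}\circ s\circ\psi$, which is another section. The difference $s-s^\psi$ takes values in $\Fk$, so we may define
\[
\gamma(\psi,x)=\tr_{\Fa/\Fk}\big(\ad_x\circ(s-s^\psi)\big).
\]
The trace may be taken on the finite dimensional $K$-submodule of $\Fa/\Fk$ generated by $x$. Hence $\gamma(\cdot,x)$ is regular. It vanishes for $x\in\Fk$.

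\begin{lemma}\label{gamma}
For $x\in\Fa$, $\xi\in\Fk$ and $X\in\Fg$,
\[
R_\xi\gamma(\cdot,x)(\psi)=\om(\Ad_\psi x,\xi),\qquad
\big(X\ns0\rt S(X\ns1)\big)(\psi)=\gamma(\psi,\Ad_\psi^{-1}X).
\]
\end{lemma}

\begin{proof}
From $s-s^{\varphi\psi}=(s-s^\psi)+\Ad_\psi^{-1}(s-s^\varphi)\psi$ we get
\[
\gamma(\varphi\psi,x)=\gamma(\psi,x)+\gamma(\varphi,\Ad_\psi x).
\]
The derivative of $s-s^\varphi$ at $\varphi=e$ in the direction $\xi$ is $\pi_+\ad_\xi s$. This proves the first formula.

For the second, let $X_j$ be a basis of the $K$-submodule of $\Fg$ generated by $X$, with dual basis $\theta^j$. Then $X\ns0\ot S(X\ns1)=\sum X_j\ot f^j$, where $f^j(\psi)=\theta^j(\psi^{-1}\rt X)$. By \eqref{action},
\[
\sum_j(X_j\rt f^j)(\psi)=\sum_j\theta^j\big(\psi^{-1}\rt[X,(\Ad_\psi X_j)_+]_-\big)
=\tr_{\Fa/\Fk}\big(\Ad_\psi^{-1}\ad_X\pi_+\Ad_\psi s\big).
\]
Since $\pi_+\Ad_\psi s=\Ad_\psi(s-s^\psi)$, the last trace is $\gamma(\psi,\Ad_\psi^{-1}X)$.
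\end{proof}

\subsection{Induced Hopf cyclic coefficients}\label{SS32}

We call a right $\Hc$-module and left $\Hc$-comodule $M$ \emph{induced} if $\Fc$ acts through $\ve$ and $\Db M\subset\Fc\ot M$. The coefficients used in \cite{RS} are of this kind. An induced module is the same as a vector space with actions of $K$ and of $\Fg$, given by
\[
\psi^{-1}m=m\ns{-1}(\psi)\,m\ns0,\qquad \rho(X)m=-mX.
\]
We extend $\rho$ to $\Fa$ by letting $\Fk$ act by the derivative of the $K$-action.

\begin{theorem}\label{coeff}
An induced module is AYD if and only if it is an $\om$-module, and it is then stable.
\end{theorem}

\begin{proof}
Stability holds because $\Fc$ acts through $\ve$. Condition \eqref{ayd} is multiplicative in $h$, and it holds for $h\in\Fc$ since $\Fc$ is commutative. It remains to consider $h=X\in\Fg$. By \eqref{coprod},
\[
\Delta^{(2)}X=X\ns0\ot X\ns1\ot X\ns2+1\ot X\ns0\ot X\ns1+1\ot1\ot X.
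\]
So the right side of \eqref{ayd} is
\begin{multline*}
S(X\ns1)m\ns{-1}X\ns0\ot m\ns0+S(X\ns1)m\ns{-1}\ot m\ns0X\ns0\\
-X\ns0S(X\ns1)m\ns{-1}\ot m\ns0.
\end{multline*}
The first and third terms form a commutator in $\Hc$. Thus \eqref{ayd} becomes
\begin{equation}\label{aydX}
\Db(mX)=S(X\ns1)m\ns{-1}\ot m\ns0X\ns0-X\ns0\rt\big(S(X\ns1)m\ns{-1}\big)\ot m\ns0.
\end{equation}

We evaluate both sides at $\psi\in K$. Put $Y=\psi^{-1}\rt X$ and $\xi=(\Ad_\psi Y)_+$. Then $\Ad_\psi Y=X+\xi$, so $\Ad_\psi^{-1}X=Y-\Ad_\psi^{-1}\xi$. The left side of \eqref{aydX} gives $-\psi^{-1}\rho(X)m$. By the Leibniz rule and Lemma \ref{gamma}, the right side gives
\[
-\rho(Y)\psi^{-1}m+\psi^{-1}\rho(\xi)m-\gamma(\psi,\Ad_\psi^{-1}X)\,\psi^{-1}m.
\]
Since $\psi^{-1}\rho(\xi)=\rho(\Ad_\psi^{-1}\xi)\psi^{-1}$, the two are equal for all $m$ exactly when the operator
\[
\Theta(\psi,x)=\psi^{-1}\rho(\Ad_\psi x)\psi-\rho(x)-\gamma(\psi,x)
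\]
vanishes for $x=\Ad_\psi^{-1}X$. It always vanishes for $x\in\Fk$, and $\Fa=\Ad_\psi^{-1}\Fg\oplus\Fk$. Hence $M$ is AYD if and only if $\Theta=0$.

For each $m$ the function $\psi\mapsto\Theta(\psi,x)m$ is regular and vanishes at $e$. With $u=\Ad_\psi x$, Lemma \ref{gamma} gives
\[
R_\xi\Theta(\cdot,x)(\psi)=\psi^{-1}\Big([\rho(u),\rho(\xi)]-\rho([u,\xi])-\om(u,\xi)\Big)\psi.
\]
As $K$ is connected, $\Theta=0$ if and only if \eqref{proj} holds on $\Fa\times\Fk$. On $\Fg\times\Fg$ it holds because $M$ is a $\Fg$-module.
\end{proof}

\begin{remark}\label{finite}{\rm
Suppose $\dim\Fg<\infty$, and let $\lambda(x)=\tr_\Fg(\pi_-\ad_x)$. Then $\lambda([x,y])=\om(x,y)$, so $\rho=-\lambda$ is a one dimensional $\om$-module. Its right $\Fg$-action is $\delta(X)=\tr_\Fg\ad_X$, and its coaction is given by $\sigma(\psi)=\det(\psi|_{\Fa/\Fk})$. This is the modular pair of \cite[\S3.1]{RS}. Tensoring it with $0$-modules produces the SAYD modules of \cite[\S3.2]{RS}.}
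\end{remark}

\subsection{The obstruction to finite dimensional coefficients}\label{SS33}

\begin{theorem}\label{nogo}
Assume that $K$ has trivial center. Every nonzero AYD module $M$ on which $\Fc$ acts locally finitely contains a nonzero induced AYD submodule. If moreover $\om$ is not a coboundary, then $\Hc$ has no nonzero finite dimensional AYD module, and so no modular pair in involution.
\end{theorem}

\begin{proof}
The PBW filtration of $\Uc$ gives a coalgebra filtration of $\Hc$ whose lowest term is $\Fc$. So the coradical of $\Hc$ lies in $\Fc$, and
\[
M_1=\{m\in M:\Db m\in\Fc\ot M\}
\]
is nonzero. It is a $K$-module. By \eqref{ayd} it is stable under $\Fc$, and
\[
\psi^{-1}(mf)=(\psi^{-1}m)f^\psi,\qquad f^\psi(\varphi)=f(\psi\varphi\psi^{-1}).
\]

Choose a nonzero finite dimensional $K$-submodule $W\subset M_1$. Then $W\Fc$ is finite dimensional and stable under $K$ and $\Fc$. Its support as an $\Fc$-module is a finite subset of $K$ invariant under conjugation. Such a set is central, so it is $\{e\}$. Therefore
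\[
M_2=\{m\in M_1:m\Fc^+=0\}
\]
is nonzero, and it is a subcomodule.

Let $m\in M_2$ and $X\in\Fg$. The computation leading to \eqref{aydX} applies to $m$, and shows that $mX\in M_1$. Also $mXf=m(fX+X\rt f)=\ve(f)\,mX$. So $M_2$ is an induced AYD submodule.

If $M$ is finite dimensional, then $M_2$ is a nonzero finite dimensional $\om$-module by Theorem \ref{coeff}. Taking traces in \eqref{proj} shows that $\om$ is a coboundary.
\end{proof}

\section{Hopf cyclic cohomology of the commutative factor}\label{S4}

In Subsection \ref{SS41} we fix our conventions on Hopf cyclic cohomology. In Subsection \ref{SS42} we put the comparison of Hochschild and Mostow in a form compatible with Connes' boundary.

\subsection{Preliminaries}\label{SS41}

Let $M$ be a SAYD module. For a left $\Hc$-module $V$ put $\Tr V=M\ot_\Hc V$. By \eqref{ayd} there are natural maps
\[
t_{V,W}:\Tr(V\ot W)\to\Tr(W\ot V),\qquad m\ot v\ot w\mapsto m\ns0\ot w\ot m\ns{-1}v.
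\]
They satisfy $t_{V\ot V',W}=t_{V',W\ot V}\,t_{V,V'\ot W}$, and stability gives $t_{V,\C}={\rm id}$.

For an $\Hc$-module coalgebra $C$, the spaces $\Tr(C^{\ot n+1})$ form a cocyclic module \cite{HKRS2}. Number the factors from $0$ to $n$. The face $\delta_i$, for $i\le n$, applies $\Delta$ to factor $i$. The degeneracy $s_j$ applies $\ve$ to factor $j+1$. The cyclic operator is $\tau=t_{C,C^{\ot n}}$, and $\delta_{n+1}=\tau\delta_0$. On normalized cochains of degree $n$,
\[
b=\sum_{i=0}^{n+1}(-1)^i\delta_i,\qquad B=\Big(\sum_{i=0}^{n-1}(-1)^{(n-1)i}\tau^i\Big)s_{n-1}\tau.
\]
For $C=\Hc$ this mixed complex defines $HH^\bullet(\Hc,M)$, $HC^\bullet(\Hc,M)$ and $HP^\bullet(\Hc,M)$. As in \cite{RS}, periodic cohomology is formed with direct sums, so that it is the direct limit of the cyclic groups under periodicity.

We use two standard facts.
\begin{itemize}
\item A map of nonnegatively graded mixed complexes which is a quasi-isomorphism for $b$ induces isomorphisms on $HH$, $HC$ and $HP$.
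\item The diagonal of a bicocyclic module and its normalized total mixed complex have the same $HH$, $HC$ and $HP$. This is the cyclic Eilenberg-Zilber theorem \cite{GJ,KR}.
\end{itemize}

\subsection{Homogeneous cochains and Lie algebra cohomology}\label{SS42}

For a $K$-module $W$ let
\[
D^q(W)=(W\ot\Fc^{\ot q+1})^K.
\]
This is the space of regular maps $c:K^{q+1}\to W$ with
\[
c(\chi_0\psi,\dots,\chi_q\psi)=\psi^{-1}c(\chi_0,\dots,\chi_q).
\]
It is a cocyclic module: the faces omit a variable, the degeneracies repeat one, and $\tau c(\chi_0,\dots,\chi_q)=c(\chi_q,\chi_0,\dots,\chi_{q-1})$. Setting $\chi_q=e$ identifies $D^q(W)$ with $W\ot\Fc^{\ot q}$. In these terms we define
\begin{equation}\label{mu}
\mu(w\ot f^0\ot\cdots\ot f^{q-1})=w\ot d_ef^0\wedge\dots\wedge d_ef^{q-1}\in W\ot\textstyle\bigwedge^q\Fk^*.
\end{equation}

A \emph{Levi subgroup} of $K$ is a reductive algebraic subgroup $L$ such that $K=L\ltimes K_u$ with $K_u$ pro-unipotent. Given one, let $\Fc_L\subset\Fc$ be the functions invariant under left translation by $L$, and put
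\[
D_L^q(W)=(W\ot\textstyle\bigwedge^{q+1}\Fc_L)^K\subset D^q(W).
\]

\begin{lemma}\label{vE}
The map $\mu$ is a surjective chain map from $(D^\bullet(W),b)$ to the Chevalley-Eilenberg complex $(W\ot\bigwedge^\bullet\Fk^*,d)$. The subcomplex $D_L^\bullet(W)$ is normalized and is annihilated by $B$. The maps
\[
D^\bullet(W)\longleftarrow D_L^\bullet(W)\overset{\mu}{\longrightarrow}(W\ot\textstyle\bigwedge^\bullet(\Fk/\Fl)^*)^L
\]
are quasi-isomorphisms.
\end{lemma}

\begin{proof}
The formula
\[
f^0\ot\cdots\ot f^q\mapsto(-1)^qf^q\,df^0\wedge\dots\wedge df^{q-1}
\]
is a $K$-equivariant chain map $\Fc^{\ot\bullet+1}\to\Omega^\bullet(K)$. Evaluation at $e$ identifies $(W\ot\Omega^\bullet(K))^K$ with $W\ot\bigwedge^\bullet\Fk^*$, and the exterior derivative with $-d$. So $\mu$ is a chain map. It is onto because $d_e$ is.

An alternating cochain vanishes when two of its variables agree. It is therefore killed by all the $s_j$ and by $s_{q-1}\tau$.

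Finally, the three complexes $\Fc^{\ot\bullet+1}$, $\bigwedge^{\bullet+1}\Fc_L$ and $\Omega^\bullet(L\backslash K)$ are resolutions of $\C$. For the third this is the Poincar\'e lemma on $L\backslash K\cong K_u$. Since $L$ is reductive, all their terms are direct summands of modules of the form $W'\ot\Fc$. Hence their tensor products with $W$ are injective resolutions of $W$. Our two maps come from maps of these resolutions extending the identity, by taking $K$-invariants.
\end{proof}

\section{Hopf cyclic cohomology of Hopf algebras of Tate type}\label{S5}

Throughout this section $M$ is an $\om$-module, regarded as a SAYD module by Theorem \ref{coeff}. In Subsection \ref{SS51} we separate the two factors of $\Hc$. In Subsection \ref{SS52} we identify the result with the semi-infinite complex, and in Subsection \ref{SS53} we give the applications.

\subsection{The bicocyclic module}\label{SS51}

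Consider tensor products, in any order, of $q+1$ copies of $\Fc$ and $p+1$ copies of $\Uc$. Exchanging adjacent unlike factors by $T^{\pm1}$ identifies all of these $\Hc$-modules canonically. Let $X^{p,q}$ be the result of applying $\Tr$ to any one of them.

Define $\tau_\Fc$ by choosing an order which begins with $\Fc$ and moving that factor to the end by $t$. Define $\tau_\Uc$ in the same way. The coproducts and counits of the factors give faces and degeneracies in both directions, as in Subsection \ref{SS41}.

Naturality of $t$, together with the properties of $T$ listed after \eqref{T}, shows that these operators do not depend on the order chosen. It also shows that the $\Fc$-operators commute with the $\Uc$-operators. For example, $\tau_\Uc\tau_\Fc$ moves an initial $\Fc\ot\Uc$ to the end, $\tau_\Fc\tau_\Uc$ moves an initial $\Uc\ot\Fc$ to the end, and $T$ intertwines the two. Each family satisfies the cocyclic identities, except possibly the one on the order of $\tau$. Stability gives
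\begin{equation}\label{cyl}
\tau_\Fc^{q+1}\tau_\Uc^{p+1}={\rm id}.
\end{equation}
The alternating order $(\Fc\ot\Uc)^{\ot n+1}=\Hc^{\ot n+1}$ identifies the diagonal $X^{n,n}$ with the cocyclic module of $\Hc$.

We write $\p$ for the Chevalley-Eilenberg boundary of $\Fg$. On a left $\Fg$-module $N$, with $nX=-Xn$, it is
\begin{multline*}
\p(n\ot X_1\wedge\dots\wedge X_p)=\sum_i(-1)^{i+1}nX_i\ot X_1\wedge\dots\widehat{X_i}\dots\wedge X_p\\
+\sum_{i<j}(-1)^{i+j}n\ot[X_i,X_j]\wedge X_1\wedge\dots\widehat{X_i}\dots\widehat{X_j}\dots\wedge X_p.
\end{multline*}
We equip
\[
D^{p,q}:=D^q(M\ot\textstyle\bigwedge^p\Fg)\cong M\ot\Fc^{\ot q}\ot\bigwedge^p\Fg
\]
with the boundary $\p$ of the tensor product $\Fg$-module $M\ot\Fc^{\ot q}$.

\begin{proposition}\label{bico}
The bigraded space $X^{\bullet,\bullet}$ is a bicocyclic module. There is an injective map $\alpha:D^{p,q}\to X^{p,q}$ which is a map of cocyclic modules in $q$, takes values in $\Uc$-normalized cochains, and satisfies
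\[
b_\Uc\alpha=0,\qquad B_\Uc\alpha=\alpha\p.
\]
It identifies $D^{p,q}$ with the $b_\Uc$-cohomology of $X^{\bullet,q}$ in degree $p$.
\end{proposition}

\begin{proof}
We use the order $A\ot\Uc^{\ot p+1}$, where $A=\Fc^{\ot q+1}$. The subalgebra $\Fc$ acts through $\ve$ on $M$ and on $\Uc$. Each $X\in\Fg$ acts on $A\ot\Uc^{\ot p+1}$ as $X\ot1+1\ot X$. Hence
\[
X^{p,q}=N_q\ot_\Uc\Uc^{\ot p+1},\qquad N_q=M\ot A/\Fc^+A.
\]

\emph{The module $N_q$.} View $A$ as the functions of $(\psi_0,\dots,\psi_q)\in K^{q+1}$. An element $f\in\Fc$ acts by multiplication by $f(\psi_0\cdots\psi_q)$. So $A/\Fc^+A$ is the ring of functions on $\{\psi_0\cdots\psi_q=e\}$. On this set we take the coordinates
\[
\chi_i=\psi_{i+1}\cdots\psi_q\quad(0\le i<q),\qquad\text{and we put }\chi_q=e.
\]
An element $X\in\Fg$ acts on $A$ by a derivation. By \eqref{id1} it sends $f(\chi_i)$ to $(X\rt f)(\chi_i)$. Therefore $N_q\cong M\ot\Fc^{\ot q}$, with the tensor product action of $\Fg$.

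\emph{The rows.} Moving $u^0$ to the front of $A$ sends $a\ot u^0$ to $u^0\ns0\ot u^0\ns1\cdot a$. The map $t$ then carries $u^0\ns0$ to the end, and $m\ns{-1}$ acts on it through $\ve$. In $N_q$ the element $u^0\ns1\in\Fc$ also acts through $\ve$. So $\tau_\Uc$ is the plain cyclic permutation of $\Uc^{\ot p+1}$. In particular $\tau_\Uc^{p+1}={\rm id}$, and \eqref{cyl} shows that $X^{\bullet,\bullet}$ is bicocyclic.

The $b_\Uc$-complex $X^{\bullet,q}$ is $N_q$ tensored with the cobar complex of $\Uc$. Put
\[
\alpha(n\ot X_1\wedge\dots\wedge X_p)=\frac1{p!}\sum_{\pi\in S_p}{\rm sgn}(\pi)\;n\ot1\ot X_{\pi(1)}\ot\cdots\ot X_{\pi(p)}.
\]
This is a normalized cocycle. By the PBW theorem $\Uc$ is the symmetric coalgebra on $\Fg$. So $\alpha$ is an isomorphism onto the cohomology, in any dimension.

The operator $s_{p-1}\tau_\Uc$ deletes the factor $1$, and the cyclic sum in $B_\Uc$ multiplies an alternating tensor by $p$. In $N_q\ot_\Uc\Uc^{\ot p}$ we have
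\[
n\ot X_1\ot\cdots\ot X_p=nX_1\ot1\ot X_2\ot\cdots\ot X_p-\sum_{j\ge2}n\ot1\ot X_2\ot\cdots\ot X_1X_j\ot\cdots\ot X_p.
\]
Antisymmetrization replaces $X_1X_j$ by $\frac12[X_1,X_j]$. This gives $B_\Uc\alpha=\alpha\p$, as in \cite{CM98}.

\emph{The columns.} Represent a cochain by a function $c(\psi_0,\dots,\psi_q)$ with values in $M\ot\Uc^{\ot p+1}$. The group $K$ acts on this space diagonally, on $\Uc$ through the coaction. Since $T^{-1}(u\ot f)=fS(u\ns1)\ot u\ns0$, we get
\[
\tau_\Fc c(\psi_0,\dots,\psi_q)=\psi_q^{-1}\,c(\psi_q,\psi_0,\dots,\psi_{q-1}).
\]
The face $\delta_i$, for $i\le q$, multiplies $\psi_i$ and $\psi_{i+1}$, and the degeneracies insert $e$. The action of $K$ fixes $1\in\Uc$ and preserves $\Fg$. So these operators preserve the image of $\alpha$. For $c$ in that image put
\[
\tilde c(\chi_0,\dots,\chi_q)=\chi_q^{-1}\,c(\chi_q\chi_0^{-1},\chi_0\chi_1^{-1},\dots,\chi_{q-1}\chi_q^{-1}).
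\]
Then $\tilde c\in D^{p,q}$, and at $\chi_q=e$ this is the identification used above. Under $c\mapsto\tilde c$ the operator $\tau_\Fc$ becomes the cyclic permutation of the variables, $\delta_i$ omits $\chi_i$, and $s_j$ repeats $\chi_j$. These are the operators of $D^\bullet(M\ot\bigwedge^p\Fg)$.
\end{proof}

\subsection{The semi-infinite complex}\label{SS52}

For an $\om$-module $V$ put
\[
C^{p,q}(\Fa;V)=V\ot\textstyle\bigwedge^p\Fg\ot\bigwedge^q\Fk^*.
\]
Let $d$ be the coboundary of $\Fk$ with coefficients in $V\ot\bigwedge^p(\Fa/\Fk)$. Let $\p$ be the boundary of $\Fg$ with coefficients in $V\ot\bigwedge^q(\Fa/\Fg)^*$. The operator $d+(-1)^q\p$ is the normally ordered BRST differential of the polarization $\Fa=\Fg\oplus\Fk$, and the ghost number is $q-p$ \cite{Fe,FGZ}.

The next lemma is the classical cancellation of the anomaly. Here it follows from the AYD condition.

\begin{lemma}\label{commute}
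For every $\om$-module $V$ we have $\p d=d\p$. In particular $\p$ preserves $(V\ot\bigwedge^\bullet\Fg)^K$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{bico} to $V$. Since $B_\Uc$ commutes with $b_\Fc$, the operators $\p$ and $b$ commute on $D^{\bullet,\bullet}$. The map $\mu:D^{p,q}\to C^{p,q}(\Fa;V)$ is onto and satisfies $\mu b=d\mu$, by Lemma \ref{vE}. It commutes with $\p$ because $d_e$ is $\Fg$-linear, by Lemma \ref{Fmod}. This proves the first claim. The $K$-invariants are the kernel of $d$ on $C^{\bullet,0}(\Fa;V)$, which gives the second.
\end{proof}

Now let $L$ be a Levi subgroup of $K$, and assume that $\Fg\oplus\Fl$ is a subalgebra of $\Fa$. This is the condition of \cite{RS} that $\Fl$ be $\Fg$-invariant. It makes $(\Fk/\Fl)^*$ a $\Fg$-submodule of $\Fk^*$. The relative complex
\[
C^{p,q}(\Fa,\Fl;V)=\big(V\ot\textstyle\bigwedge^p\Fg\ot\bigwedge^q(\Fk/\Fl)^*\big)^L
\]
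consists of the cochains $c$ such that both $c$ and $dc$ vanish on $\Fl$. By Lemma \ref{commute} it is preserved by $\p$. Its total cohomology in ghost number $n$ is $H^{\frac\infty2+n}(\Fa,\Fl;V)$. We write $\Phi_j$ for the subcomplex on which $p\le j$, graded by ghost number.

\begin{theorem}\label{mainthm}
Let $(\Fg,K)$ be a Tate matched pair, and let $L$ be a Levi subgroup of $K$ such that $\Fg\oplus\Fl$ is a subalgebra. For every $\om$-module $M$,
\begin{align*}
HH^n(\Hc,M)&\cong\bigoplus_{p+q=n}H^q\big(\Fk,\Fl;M\ot\textstyle\bigwedge^p\Fg\big),\\
HC^n(\Hc,M)&\cong\bigoplus_{j\ge0}H^{n-2j}\big(\Phi_jC(\Fa,\Fl;M)\big),\\
HP^i(\Hc,M)&\cong\bigoplus_{n\equiv i\ {\rm mod}\ 2}H^{\frac\infty2+n}(\Fa,\Fl;M).
\end{align*}
\end{theorem}

\begin{proof}
The connected group $L$ preserves $\Fg\oplus\Fl$. So for $\varphi\in L$ and $u\in\Fa$,
\[
(\Ad_\varphi u)_+\equiv\Ad_\varphi(u_+)\pmod\Fl.
\]
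By \eqref{action}, it follows that $\Fc_L$ is a $0$-submodule of $\Fc$. Hence $M\ot\bigwedge^{q+1}\Fc_L$ is an $\om$-module. By Lemma \ref{commute}, its boundary $\p$ preserves
\[
E^{p,q}:=D_L^q(M\ot\textstyle\bigwedge^p\Fg)=\big(M\ot\bigwedge^{q+1}\Fc_L\ot\bigwedge^p\Fg\big)^K.
\]
Evaluation of the last variable at $e$ is $\Fg$-linear. So this boundary is the restriction to $E^{p,q}$ of the boundary $\p$ of $D^{p,q}$. Thus $E$, graded by $p+q$, is a mixed complex with the operators $b$ and $(-1)^q\p$.

The normalized total complex of $X^{\bullet,\bullet}$ has the operators $b_\Fc+(-1)^qb_\Uc$ and $B_\Fc+(-1)^qB_\Uc$. By Lemma \ref{vE} the cochains of $E$ are normalized and are killed by $B_\Fc$. By Proposition \ref{bico}, $\alpha$ is therefore a map of mixed complexes from $E$ to this total complex.

It is a quasi-isomorphism for $b$. Indeed, $E\to D$ is one for each $p$, by Lemma \ref{vE}. The map $\alpha:D\to X$ is one for each $q$, by Proposition \ref{bico}. All the bicomplexes lie in the first quadrant, so both maps are quasi-isomorphisms on total complexes. By the Eilenberg-Zilber theorem, $E$ computes $HH$, $HC$ and $HP$ of $\Hc$ with coefficients in $M$.

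Next, $\mu$ maps $E^{p,q}$ to $C^{p,q}(\Fa,\Fl;M)$. It commutes with $\p$, carries $b$ to $d$, and is a quasi-isomorphism for each $p$, by Lemma \ref{vE}. So the three groups are those of the mixed complex
\[
\big(C(\Fa,\Fl;M),\ d,\ (-1)^q\p\big),
\]
graded by $p+q$. This gives the first formula. It also gives the third, because $p+q$ and $q-p$ have the same parity.

For the second formula, the cyclic complex in degree $n$ is the sum of the spaces $C^{p,q}$ with $p+q=n-2i$, $i\ge0$. The differential preserves $j=p+i$. The summand with a given $j$ consists of the cochains with $p\le j$ and ghost number $n-2j$.
\end{proof}

When $\dim\Fg<\infty$, Poincar\'e duality and Remark \ref{finite} turn the right side of the last formula into relative Lie algebra cohomology, with degrees shifted by $\dim\Fg$. This is the form in which the isomorphism appears in \cite{RS}.

\subsection{Graded Lie algebras, the Witt algebra and loop algebras}\label{SS53}

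We begin with the setting in which semi-infinite cohomology was first defined.

\begin{corollary}
Let $\bigoplus_{i\in\mathbb Z}\Fa_i$ be a graded Lie algebra with finite dimensional components. Put $\Fg=\bigoplus_{i\le0}\Fa_i$, $\Fk=\prod_{i>0}\Fa_i$ and $K=\exp\Fk$. Let $M$ be a graded projective representation with cocycle $\om$, whose degrees are bounded above. Then $M$ is a SAYD module over $\Hc$, and
\[
HP^i(\Hc,M)\cong\bigoplus_{n\equiv i\ {\rm mod}\ 2}H^{\frac\infty2+n}(\Fa;M).
\]
\end{corollary}

\begin{proof}
The operators $\ad_\xi$ and $\rho(\xi)$, for $\xi\in\Fk$, raise degrees. So they exponentiate, $(\Fg,K)$ is a Tate matched pair, and $M$ is an $\om$-module. Apply Theorems \ref{coeff} and \ref{mainthm} with $L$ trivial.
\end{proof}

Next let $\Fa=\C((t))\p_t$, with $L_n=-t^{n+1}\p_t$. Let $\Fg$ be the span of the $L_n$ with $n<0$. Let $K={\rm Aut}\,\C[[t]]$, and let $L=\C^\times$ be the group of dilations. We denote the resulting Hopf algebra by $\Hc_{\rm Witt}$.

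For $m>0$ and $1\le j\le m$ we have
\[
[L_m,L_{-j}]=(m+j)L_{m-j},\qquad [L_{-m},L_{m-j}]=(j-2m)L_{-j}.
\]
Hence \eqref{omega} gives
\[
\om(L_m,L_{-m})=\sum_{j=1}^m(m+j)(2m-j)=\frac{13m^3-m}{6},
\]
and $\om(L_m,L_n)=0$ for $m+n\ne0$. With $\hat L_n=\rho(L_n)+\delta_{n,0}$, relation \eqref{proj} becomes
\begin{equation}\label{vir}
[\hat L_m,\hat L_n]=(m-n)\hat L_{m+n}+\frac{26}{12}(m^3-m)\,\delta_{m+n,0}.
\end{equation}
The shift of $L_0$ by $1$ is the intercept of the bosonic string.

\begin{corollary}
\begin{enumerate}
\item The induced SAYD modules over $\Hc_{\rm Witt}$ are the Virasoro modules of central charge $26$ on which the action of the $L_n$, $n\ge0$, integrates to $K$. Their periodic Hopf cyclic cohomology is their relative BRST cohomology, with the ghost number taken modulo $2$.
\item The Hopf algebra $\Hc_{\rm Witt}$ has no nonzero finite dimensional AYD module.
\item Let $V^\natural$ be the moonshine module. Let $\pi_{m,n}$ be the Fock module of the even unimodular lattice of signature $(1,1)$ with momentum $(m,n)\ne(0,0)$, of norm $-2mn$. Then
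\[
HP^0(\Hc_{\rm Witt},V^\natural\ot\pi_{m,n})\cong V^\natural_{mn+1},\qquad HP^1(\Hc_{\rm Witt},V^\natural\ot\pi_{m,n})=0.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
The first statement follows from \eqref{vir} and Theorems \ref{coeff} and \ref{mainthm}.

The group $K$ has trivial center. The cocycle $\om$ is not a coboundary, because $\om(L_m,L_{-m})$ is not linear in $m$. So Theorem \ref{nogo} gives the second statement.

For the third, $V^\natural\ot\pi_{m,n}$ has central charge $24+2$, and its $L_0$-eigenvalues are integers bounded below. By the no-ghost theorem \cite{FGZ,LZ}, its relative BRST cohomology is concentrated in ghost number $0$, where it is isomorphic to $V^\natural_{mn+1}$.
\end{proof}

The spaces in the third statement are the root spaces of the monster Lie algebra \cite{Bo}. Their dimensions are the coefficients of $j-744$.

Finally, let $\Fs$ be a simple Lie algebra with adjoint group $G$, Killing form $\kappa$ and dual Coxeter number $h^\vee$. Let $N\subset G$ be a maximal unipotent subgroup, with Lie algebra $\Fn$. Let $\Hc_\Fs$ and $\Hc_\Fn$ be the Hopf algebras of the Tate matched pairs
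\[
\big(t^{-1}\Fs[t^{-1}],\,G[[t]]\big),\qquad\big(t^{-1}\Fn[t^{-1}],\,N[[t]]\big).
\]

\begin{corollary}
\begin{enumerate}
\item The induced SAYD modules over $\Hc_\Fs$ are the $G[[t]]$-integrable modules of level $-2h^\vee$ over the affine Lie algebra of $\Fs$. Their periodic Hopf cyclic cohomology is their semi-infinite cohomology relative to $\Fs$, with the ghost number taken modulo $2$. There is no nonzero finite dimensional AYD module over $\Hc_\Fs$.
\item Let $V_k(\Fs)$ be the vacuum module of any level $k$, and let $\C_\chi$ be the Drinfeld-Sokolov character of $\Fn((t))$. Then
\[
HP^0(\Hc_\Fn,V_k(\Fs)\ot\C_\chi)\cong W_k(\Fs),\qquad HP^1(\Hc_\Fn,V_k(\Fs)\ot\C_\chi)=0,
\]
where $W_k(\Fs)$ is the underlying space of the principal $W$-algebra.
\end{enumerate}
\end{corollary}

\begin{proof}
For $\Fs((t))$, formula \eqref{omega} gives
\[
\om(xt^m,yt^n)=-m\,\delta_{m+n,0}\,\kappa(x,y).
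\]
This is the affine cocycle of level $-2h^\vee$, which is not a coboundary. The group $G[[t]]$ has trivial center and has $G$ as a Levi subgroup. So the first statement follows from Theorems \ref{coeff}, \ref{nogo} and \ref{mainthm}.

For $\Fn((t))$ the same formula holds with the Killing form of $\Fn$, so $\om=0$. The affine cocycle vanishes on $\Fn((t))$, and $\chi$ vanishes on $\Fn[[t]]$. Hence $V_k(\Fs)\ot\C_\chi$ is an $\om$-module. Its semi-infinite cohomology is the quantum Drinfeld-Sokolov reduction. This is concentrated in ghost number $0$, where it equals $W_k(\Fs)$; see \cite{FF} and \cite[Chapter 15]{FB}. Apply Theorem \ref{mainthm} with $L$ trivial.
\end{proof}

\end{document}
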